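\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The universality of the master field on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the plane, each free unitary Lévy process defines a generalized master field, which is a large $N$ limit of Markovian holonomy fields. We prove that this variety disappears on the sphere. Take any sequence of symmetric Markovian holonomy fields on the sphere, with unitary structure group and free energy of order $N^2$. Every limit of its Wilson loops is, up to an abelian phase, the Yang-Mills master field for a possibly random effective area, which solves a variational problem in one variable. The same holds for lattice gauge theories with any plaquette weight of positive type, on fine enough lattices.
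\end{abstract}

\tableofcontents

\section{Introduction}

In 1974, 't Hooft observed that gauge theories simplify when the rank $N$ of the structure group is large \cite{tHooft}. The limit of the Wilson loops is called the \emph{master field}, and Singer \cite{Singer} asked for its construction in two dimensions. In that dimension the Yang-Mills measure is one gauge theory among many. Lévy \cite{Levy2010} associated a \emph{Markovian holonomy field} with every sufficiently regular invariant Lévy process on the group, the Yang-Mills measure being the case of Brownian motion. For a fixed group, each of these fields is the continuum limit of its own class of lattice models \cite{LN}. One would like to know which of them survive when $N$ tends to infinity, that is, what the possible master fields are.

On the plane there are many. Besides the Yang-Mills master field \cite{AS,Levy2011}, Cébron, Dahlqvist and Gabriel \cite{CDG} constructed a \emph{generalized master field} for each characteristic triplet $(\alpha,b,v)$ of a free unitary Lévy process, and realised it as a limit of $U(N)$-valued Markovian holonomy fields. On closed surfaces, the convergence results known to us concern Brownian motion: see Dahlqvist and Norris \cite{DN} and Hall \cite{Hall} for the sphere, and \cite{DL,Dahlqvist} for positive genus. The sphere is special. There the process is conditioned to return to the identity, the free energy is of order $N^2$, and the Douglas-Kazakov phase transition occurs \cite{DK,LM}.

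This article determines the possible master fields on the sphere, for symmetric processes whose free energy is of order $N^2$. The process may depend on $N$ in an arbitrary way, its jumps may have any size and any rank, and it need not have a Brownian part in $SU(N)$. Our first result, Theorem~\ref{th:main}, says that every limit of the Wilson loops is a Yang-Mills master field, up to an abelian phase. The process only selects the area, and Theorem~\ref{th:area} says how. For example, take the processes used in \cite{CDG} for a symmetric triplet $(0,b,v)$ with $b>0$. On the plane their limit determines $v$; on the sphere it does not depend on $v$. Theorem~\ref{th:lattice} gives the same universality for lattice gauge theories.

The reason is that the representations which matter on the sphere have dimension $e^{cN^2}$. Their normalised characters are negligible outside a tiny neighbourhood of the centre, and Gaussian inside it. Hence the Lévy exponent is, to leading order, a concave function of the quadratic Casimir. Hamiltonians which are exactly functions of the Casimir were studied by saddle point methods in \cite{SK}, where an effective area already appears. We need character estimates which are uniform over the group and which allow very long rows in the highest weight. Related results for other ranges of parameters are in \cite{GP,AGL}. To pass from highest weights to arbitrary loops, we use the Perelomov-Popov matrix \cite{Biane,BG} and the Jucys-Murphy operators of \cite{ArS} in place of the Makeenko-Migdal equations, which are specific to Brownian motion. Exact sums over highest weights for Wilson loops at fixed $N$ can also be found in \cite{Levy2026,LN}.

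Section~\ref{sec:def} gives the definitions and the statements. Section~\ref{sec:char} contains the character estimates, which are used in Section~\ref{sec:dom} to locate the dominant representations. The theorems are proved in Section~\ref{sec:conv}.

\section{Definitions and main results}\label{sec:def}

We first describe the fields at finite $N$, then the limiting object, and we state the results in the last subsection. The normalised trace is denoted by $\tr$ in every dimension.

\subsection{Markovian holonomy fields on the sphere}

Let $G$ be $U(N)$ or $SU(N)$. We call a Lévy process $Y$ on $G$ \emph{symmetric} if it is invariant in law by conjugation and by inversion, and if $Y_t$ has a continuous density $Q_t$ for every $t>0$. It is described by its Lévy measure $\Pi$ and by the speeds $b$ and $b'$ of its Brownian parts in $\mathfrak{su}(N)$ and in the centre, for the inner product $N\Tr(X_1^*X_2)$. All these data depend on $N$. For $SU(N)$ we have $b'=0$. For $U(N)$ we always assume that $b'\geq e^{-N}$, which keeps the determinant from contributing to the free energy.

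Give the sphere area $1$. Fix a finite connected graph $\mathbb G$ on it, with rectifiable edges and with faces $F_0,\dots,F_n$ of areas $a_0,\dots,a_n>0$. Any finite family of piecewise geodesic loops can be drawn in such a graph. Let $\pi_1(\mathbb G)$ be its group of reduced loops based at a vertex.

\begin{definition}[\cite{Levy2010}]
The \emph{Markovian holonomy field} associated with $Y$ gives to the holonomies of the edges of $\mathbb G$ the law
\[
\frac1{Z_N(1)}\prod_{i=0}^nQ_{a_i}(H_{\partial F_i})\prod_e dH_e,\qquad\text{where } Z_N(t)=Q_t(1).
\]
The variables $\tr H_l$, for $l\in\pi_1(\mathbb G)$, are its \emph{Wilson loops}.
\end{definition}

The group $\pi_1(\mathbb G)$ is free of rank $n$. It is generated by lassos around the $n+1$ faces, whose holonomies $h_0,\dots,h_n$ are subject to the single relation $h_0\cdots h_n=1$ \cite[Section 2.4]{Levy2010}. The density of $(h_1,\dots,h_n)$ is therefore $Z_N(1)^{-1}\prod_{i=0}^nQ_{a_i}(h_i)$. In other words, the $h_i$ are the increments of the bridge of $Y$.

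\begin{definition}\label{def:regime}
A sequence of symmetric Lévy processes is in the \emph{'t Hooft regime} if there exist $t_0\in(0,1)$ and $c,C>0$ such that, for all large $N$,
\[
Z_N(1)\geq e^{cN^2}\qquad\text{and}\qquad Z_N(t_0)\leq e^{CN^2}.
\]
\end{definition}

\subsection{The Yang-Mills master field}

\begin{theorem}[Theorem 2.2 and Proposition 2.3 of \cite{DN}]\label{th:DN}
Let $G=U(N)$, $b=b'=T>0$ and $\Pi=0$. For every loop $l$, the variable $\tr H_l$ converges in probability to a real number $\Phi_T(l)$.
\end{theorem}

The function $\Phi_T$ is the master field of the sphere of area $T$. It is tied to the following problem. For a compactly supported probability measure $\mu$ on $\mathbb R$ with density at most $1$, set
\[
\Sigma(\mu)=\iint\log|x-y|\,d\mu(x)d\mu(y)+\frac32,\qquad m(\mu)=\int x^2d\mu-\frac1{12}.
\]
Both vanish for the uniform measure on $[-\frac12,\frac12]$. For $T>0$, the functional $\Sigma-\frac T2m$ has a unique maximiser $\mu_T$. It is symmetric and has a continuous density, so it is not this uniform measure (see \cite{LM} and \cite[Section 2.4]{DN}). We write $\Sigma_T=\Sigma(\mu_T)$ and $m_T=m(\mu_T)$. In particular,
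\begin{equation}\label{eq:positive}
\Sigma_T>Tm_T/2>0.
\end{equation}

\subsection{Main results}

Write each $g\in U(N)$, measurably, as $g=\zeta e^{iX}$ with $|\zeta|=1$ and with $X$ Hermitian, traceless and of minimal Hilbert-Schmidt norm. Set
\[
u=N\Tr(X^2),
\]
which is the squared distance from $g$ to the scalar matrices. The following optional condition says that the central part of the process is small:
\begin{equation}\label{eq:A}
\frac{b'}N+N\int_{u\leq\sqrt N}|1-\zeta|^2\,d\Pi\longrightarrow0.\tag{A}
\end{equation}

\begin{theorem}\label{th:main}
Consider a sequence of symmetric Lévy processes in the 't Hooft regime. Every limit point in law of $(\tr H_l)_{l\in\pi_1(\mathbb G)}$ is the law of
\[
\big(\vartheta(l)\,\Phi_T(l)\big)_{l\in\pi_1(\mathbb G)},
\]
where $T$ is a random variable with values in a compact subset of $(0,\infty)$ and $\vartheta:\pi_1(\mathbb G)\to U(1)$ is a random homomorphism. If \eqref{eq:A} holds, one can take $\vartheta=1$.
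\end{theorem}

The phase $\vartheta$ reflects the freedom to multiply $Y$ by a process in the centre. The effective area $T$ is governed by the concave increasing function
\[
f_N(m)=\frac{bm}2+\frac1{N^2}\int\big(1-e^{-um/2}\big)\,d\Pi,\qquad m>0.
\]

\begin{theorem}\label{th:area}
In the 't Hooft regime, $(f_N)$ is relatively compact in $C^1((0,\infty))$. Along any subsequence on which $f_N\to f$,
\[
\frac1{N^2}\log Z_N(1)\longrightarrow\max_{T>0}\big(\Sigma_T-f(m_T)\big).
\]
Moreover, the variable $T$ of Theorem~\ref{th:main} can be chosen so that almost surely it attains this maximum and satisfies $T=2f'(m_T)$.
\end{theorem}

Here are two applications. In both, $P$ is a uniformly distributed orthogonal projection of rank one. The processes in the first one are those which converge on the plane to the generalized master field with triplet $(0,b,v)$ \cite[Section 4.3]{CDG}. Those in the second one move only by jumps.

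\begin{corollary}\label{cor}
\begin{enumerate}
\item Let $G=U(N)$ and fix $b=b'>0$ and a symmetric Lévy measure $v$ on the circle. Let the jumps $e^{i\theta P}$ occur at rate $Nv(d\theta)$. Then $\tr H_l\to\Phi_b(l)$ in probability for every $l$.
\item Let $G=SU(N)$ and $b=0$. Let the jumps $e^{i\theta(P-1/N)}$, for $|\theta|<\pi$, occur at rate $\gamma N^{3/2}\theta^{-2}d\theta$. There is $\gamma_0>0$ such that, for all $\gamma\in(0,\gamma_0)$ outside a countable set, $\tr H_l\to\Phi_{T(\gamma)}(l)$ in probability for every $l$, where $0<T(\gamma)<\infty$ is a constant.
\end{enumerate}
\end{corollary}

Finally, consider an $SU(N)$ lattice gauge theory on a spherical map with $k=k_N$ plaquettes of area $1/k$. Its plaquette weight $Q$, which depends on $N$, is a continuous central probability density of positive type. Let $\mathbb G$ be a subgraph of fixed combinatorial type whose face areas converge to positive limits. Put $b=0$ and $\Pi=kQ(g)dg$. Put $Z_N(t)=Q^{*tk}(1)$, fractional convolution powers being defined by their Fourier series.

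\begin{theorem}\label{th:lattice}
If $k_N/N^2\to\infty$ and the bounds of Definition~\ref{def:regime} hold, then the conclusions of Theorems~\ref{th:main} and~\ref{th:area} hold for these lattice theories.
\end{theorem}

\begin{remark}
Invariance by inversion makes the Fourier coefficients of $Q_t$ positive, and the proofs depend on this. Nothing is claimed for non-symmetric processes, or outside the 't Hooft regime.
\end{remark}

\section{Characters of large representations}\label{sec:char}

This section involves no Lévy process. Throughout the article $N$ is large. The constants $c,C>0$ and the error terms are uniform in the weights and group elements considered, but they may depend on the parameter $\eps$ below. We write $O(N^{-\infty})$ for a quantity smaller than every power of $1/N$, and $\|\cdot\|_2$ for the unnormalised Hilbert-Schmidt norm.

\subsection{Weights and orbital integrals}

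A \emph{weight} is a non-increasing $\lambda\in\mathbb Z^N$. It labels an irreducible representation $(\pi_\lambda,V_\lambda)$ of $U(N)$, of dimension $d_\lambda$ and normalised character $\omega_\lambda=\tr\pi_\lambda$. Its \emph{charge} is $q=\sum_i\lambda_i$, so that $\omega_\lambda(\zeta g)=\zeta^q\omega_\lambda(g)$. With $\rho_i=\frac{N+1}2-i$, set
\[
x_i=x_i(\lambda)=\frac{\lambda_i+\rho_i-q/N}N,\qquad x^0=\frac\rho N,\qquad R(\lambda)=\max(1,\|x\|_\infty).
\]
For $y\in\mathbb R^N$, identified with a diagonal matrix, or for a Hermitian matrix $y$, let $p_k(y)=\tr y^k$ and $\var(y)=p_2(y)-p_1(y)^2$. Define
\[
m=m(\lambda)=p_2(x)-p_2(x^0)\ \geq\ N^{-3}\sum_i(\lambda_i-q/N)^2.
\]
Weyl's formula reads $d_\lambda=\prod_{i<j}N(x_i-x_j)/(j-i)$.

The charge of a weight can be \emph{adjusted} to any value, by adding the same integer to all entries and then adding $1$ to the first $j$ entries for some $0\leq j<N$. This does not decrease $d_\lambda$, and it moves each $x_i$ by at most $1/N$.

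\begin{definition}
A weight is \emph{$\eps$-regular} if $m(\lambda)\leq1/\eps$ and $\lambda_k-\lambda_{N+1-k}\geq\eps N$ for $k=\lceil\eps N\rceil$. This implies $m(\lambda)\geq\eps^3/2$.
\end{definition}

In this section $X$ is a traceless Hermitian matrix, with eigenvalues $\theta_j$, and $u=N\Tr X^2$. For $U$ Haar distributed in $U(N)$, let $S_y=N\Tr(XUyU^*)$ and $I_y(X)=\E e^{iS_y}$. The formulas of Weyl and Harish-Chandra give
\begin{equation}\label{eq:Kirillov}
\omega_\lambda(e^{iX})\,I_{x^0}(X)=I_x(X),\qquad I_{x^0}(X)=\prod_{i<j}\frac{\sin((\theta_i-\theta_j)/2)}{(\theta_i-\theta_j)/2}.
\end{equation}
Since $\sum_{i<j}(\theta_i-\theta_j)^2=u$, we have $I_{x^0}(X)=\exp(-\frac u{24}(1+O(\|X\|^2)))$ for small $X$. The Weingarten calculus \cite{CS} gives
\begin{equation}\label{eq:moments}
\E S_y=0,\qquad \E S_y^2=\frac{u\var(y)}{1-N^{-2}},\qquad \E S_y^4\leq C(\E S_y^2)^2.
\end{equation}
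In particular,
\begin{equation}\label{eq:Lip}
|I_y(X)-I_{y'}(X)|\leq2\sqrt{u\,p_2(y-y')}.
\end{equation}
The function $t\mapsto\omega_\lambda(e^{itX})$ is the characteristic function of a centred variable $S$. By \eqref{eq:Kirillov}, $S_x$ has the law of the independent sum $S+S_{x^0}$. Hence
\begin{equation}\label{eq:moments2}
\E S^2=\frac{um}{1-N^{-2}},\qquad\E S^4\leq Cu^2(1+m)^2.
\end{equation}
Finally, let $g\in U(N)$ have eigenvalues $z_j$. Comparing arcs with chords gives
\begin{equation}\label{eq:chord}
u(g)\leq5N^2(1-|\tr g|^2)=5\sum_{i<j}|z_i-z_j|^2.
\end{equation}

\begin{lemma}\label{lem:gap}
\begin{enumerate}
\item If $q=0$, then $1-\Re\,\omega_\lambda(g)\leq2\min(1,um)$.
\item If $m\geq m_0>0$, then $1-|\omega_\lambda(g)|\geq c(m_0)\min(1,um)$.
\item For all $y$, we have $1-|I_y(X)|\geq c\min(1,u\var(y))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first point follows from \eqref{eq:moments2}. For the second one, let $u'(h)$ be the squared Riemannian distance from $h$ to $1$ in $SU(N)$. By \eqref{eq:moments2} and Taylor's formula, $1-\Re\,\omega_\lambda(h)\geq u'(h)m/4$ as long as $u'(h)m\leq c_1(m_0)$. Take $h=gkg^{-1}k^{-1}$ with $k\in U(N)$. Then
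\[
1-\Re\,\omega_\lambda(h)=\tfrac12\tr\big|[\pi_\lambda(g)-\omega_\lambda(g),\pi_\lambda(k)]\big|^2\leq2(1-|\omega_\lambda(g)|^2).
\]
The Haar average over $k$ of $u'(h)\geq N\|h-1\|_2^2$ is at least $2N^2(1-|\tr g|^2)\geq u/3$. By connectedness, some $k$ gives $u'(h)=\min(c_1/m,u/3)$, and the claim follows.

The third point is proved in the same way with $X'=X-kXk^{-1}$. Here $1-\Re I_y(X')\leq2(1-|I_y(X)|^2)$, and the Haar average of $\Tr X'^2$ is $2\Tr X^2$.
\end{proof}

\subsection{Decay away from the centre}

\begin{lemma}\label{lem:rank}
If $\lambda$ is $\eps$-regular, $X$ has rank at most $8$ and $\|X\|_2\leq c$, then $|\omega_\lambda(e^{iX})|\leq Ce^{-cu}$.
\end{lemma}

\begin{proof}
Let $\theta$ be the $k\times k$ diagonal matrix of the non-zero eigenvalues of $X$, and let $\Gamma$ be an $N\times k$ standard complex Gaussian matrix. Consider the complex measure $\E[e^{i\Tr(\theta\Gamma^*x\Gamma)};\Gamma^*\Gamma\in\cdot\,]$ on Hermitian $k\times k$ matrices. It has a continuous density. Its value at $N\cdot1$ is $I_x(X)$ times the Wishart density, and the latter is at least $cN^{-k^2/2}$ by Stirling's formula. Its Fourier transform at $B$ is $\prod_j\det(1-i(B+x_j\theta))^{-1}$. By Fourier inversion, for every set $J$ of indices,
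\[
|I_x(X)|\leq CN^{k^2/2}\int\prod_{j\in J}\big(1+\|B+(x_j-\bar x)\theta\|_2^2\big)^{-1/2}dB,
\]
where $\bar x$ is the mean of $x$ over $J$.

Fix $\delta>0$, small compared with $\eps^4$. Since $p_2(x)\leq C$, we can choose $J$ with $|J|\geq(1-\delta)N$ on which $|x_j|\leq C_\delta$. We have $N^2(x_i-x_j)^2\geq(j-i)^2+(\lambda_i-\lambda_j)^2$, so regularity gives
\[
(1-\delta)\sum_{j\in J}(x_j-\bar x)^2=\frac{1-\delta}{|J|}\sum_{i<j\in J}(x_i-x_j)^2\geq N\Big(\frac1{12}+\frac{\eps^4}8\Big).
\]
Take $\theta$ so small that $\|(x_j-\bar x)\theta\|_2\leq\sqrt\delta/4$ on $J$. On the ball $\|B\|_2\leq\sqrt\delta/2$, use $\log(1+t)\geq(1-\delta)t$ for $t\leq\delta$. The resulting Gaussian integral contributes at most $C\exp(-u(\frac1{24}+\frac{\eps^4}{16}))$. Outside this ball the integrand is at most $(1+\|B\|_2^2/4)^{-|J|/2}$, which contributes $O(e^{-c_\delta N})$. This is $O(e^{-u})$ if $\theta$ is small enough. It remains to divide by $I_{x^0}(X)$.
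\end{proof}

\begin{proposition}\label{prop:decay}
If $\lambda$ is $\eps$-regular, then $|\omega_\lambda(g)|\leq Ce^{-c\sqrt{u(g)}}$ for every $g\in U(N)$.
\end{proposition}

\begin{proof}
Let $D$ be the diameter of the spectrum of $g$. We prove the two bounds
\begin{equation}\label{eq:two}
|\omega_\lambda(g)|\leq Ce^{-cND^2},\qquad|\omega_\lambda(g)|\leq e^{-cu/\max(1,ND^2)}.
\end{equation}
The first one gives the result when $ND^2\geq\sqrt u$, and the second one gives it otherwise.

There is a unit eigenvector $e$ of $g$ whose eigenvalue $z$ is at distance at least $D/2$ from at least $N/2$ eigenvalues. Let $v$ be a uniform unit vector in the span of the corresponding eigenvectors. Let $h_v$ be the rotation by a small fixed angle $\varphi$ in the plane of $e$ and $v$, and put $w_v=h_ve=e\cos\varphi+v\sin\varphi$ and $g_v=h_vgh_v^{-1}$. If $v'$ is an independent copy of $v$, the Cauchy-Schwarz inequality gives
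\[
|\omega_\lambda(g)|^2=|\tr\E\pi_\lambda(g_v)|^2\leq\tr|\E\pi_\lambda(g_v)|^2=\E\,\omega_\lambda(g_v^{-1}g_{v'}).
\]
Here $g_v^{-1}g_{v'}=e^{iX'}$, where $X'$ has rank at most $8$ and norm $O(\varphi)$. The determinant is $1$, so $X'$ is traceless. Except with probability $e^{-cN}$ we have $|\langle v,v'\rangle|\leq\frac12$, and then
\[
\|X'\|_2\geq\|(g_{v'}-g_v)w_v\|=\|(g-z)h_{v'}^{-1}w_v\|\geq\frac D2\sqrt{1-|\langle w_v,w_{v'}\rangle|^2}\geq cD.
\]
Lemma~\ref{lem:rank} now gives the first bound in \eqref{eq:two}.

For the second bound, restrict $V_\lambda$ to $U(N-2)\times U(2)$, and choose an irreducible component with probability proportional to its dimension. Its weight $\nu$ for $U(N-2)$ satisfies $\lambda_{i+2}\leq\nu_i\leq\lambda_i$. Let $n$ be the dimension of its $U(2)$ factor. Apply Lemma~\ref{lem:rank} to the eigenvalues $\pm\beta$, where $\beta=C/\sqrt N$ with $C$ large. We obtain $\E[\sin(n\beta)/(n\sin\beta)]\leq\frac12$. The ratio is at least $\max(-1,1-n^2\beta^2/2)$, so $n\geq c\sqrt N$ with probability at least $1/5$.

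For $n\geq2$, the normalised character of $U(2)$ at eigenvalues $z,z'$ has modulus at most $1-c\min(1,n^2|z-z'|^2)$. Therefore
\[
|\omega_\lambda(g'\oplus z\oplus z')|\leq\big(1-c\min(1,N|z-z'|^2)\big)\max_\nu|\omega_\nu(g')|.
\]
This can be iterated $\lfloor\eps N/4\rfloor$ times. Indeed, by interlacing, all the weights which occur are $\eps'$-regular for some $\eps'$ depending only on $\eps$. By \eqref{eq:chord} and averaging over matchings, one can choose $\lfloor\eps N/4\rfloor$ disjoint pairs of eigenvalues of $g$ with $\sum N|z-z'|^2\geq cu$. This gives the second bound.
\end{proof}

\subsection{Gaussian approximation near the centre}

Set
\[
L=\log^5N,\qquad M=2\lceil\log^6N\rceil,\qquad\eta=\exp(-(\log N)^{1/3}),
\]
and write $p(y)=(p_k(y))_{1\leq k\leq M}$. Note that $\eta$ is smaller than every power of $1/\log N$.

\begin{lemma}\label{lem:gauss}
For each $X$ with $u\leq L$, there is an entire function $\Omega_X$ on $\C^M$ with the following properties. Let $\lambda$ be $\eps$-regular with $R=R(\lambda)\leq2\eta\sqrt N$, and let $p=p(x)$.
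\begin{enumerate}
\item For every translate $y$ of $x$, we have $\omega_\lambda(e^{iX})=\Omega_X(p(y))+\min(1,u)\,O(N^{-\infty})$.
\item We have $\Omega_X(p)=e^{-um/2}\big(1+O(u(1+\sqrt u)R/\sqrt N)\big)$.
\item Fix $C_1$. If $\delta\leq\eta^2$ and $p'\in\C^M$ satisfies $|p'_k-p_k|\leq\delta C_1^kR^{k-2}$ for all $k$, then
\[
\Omega_X(p')-\Omega_X(p)=-\frac u2e^{-um/2}\big(p_2'-p_2+o(\delta)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a permutation $\sigma$, let $\#\sigma$ be its number of cycles and let $\Tr_\sigma(y)$ be the product over its cycles of $\Tr y^{\text{length}}$. By \cite[Sections 1 and 2]{GGN}, for $n\leq N$ the $n$-th cumulant of $S_y$ is
\[
\sum_{r\geq0}\Big(-\frac1N\Big)^r\sum_{\sigma,\tau_1,\dots,\tau_r}\Tr_\sigma(X)\Tr_{\sigma\tau_1\cdots\tau_r}(y).
\]
Here $\sigma\in\mathfrak S_n$, the $\tau_j$ form a monotone sequence of transpositions, and together they generate a transitive subgroup. We only use transitivity, which forces $\#(\sigma\tau_1\cdots\tau_r)\leq\min(n,r+1)$.

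Put $a=\|X\|_2=\sqrt{u/N}$. Since $X$ is traceless, $|\Tr_\sigma(X)|\leq a^n$. Thus, for $n\leq M$, the cumulant is a polynomial $K_n(p(y))$, whose monomials are $p_{k_1}\cdots p_{k_j}$ with $k_1+\dots+k_j=n$. The absolute values of the coefficients of $K_n/n!$ sum to at most
\[
a^n\sum_rn^{2r}N^{\min(n,r+1)-r}\leq3Na^nn^{2n}.
\]
Define $K=\sum_{n=2}^Mi^nK_n/n!$ and $\Omega_X=\exp(K-K(p(x^0)))$. Since $S_y$ does not change when $y$ is translated, neither does $\Omega_X(p(y))$.

We have $|p_k|,|p_k'|\leq C^kR^{k-2}$ for all $k\geq1$. Hence the $n$-th term of $K$ is bounded by $3u(Cn^2)^n(aR)^{n-2}$, and its variation from $p$ to $p'$ obeys a bound of the same form with an extra factor $\delta$. As $M^2aR\to0$, the sum over $n\geq3$ is dominated by its first term. By \eqref{eq:moments}, $K=-up_2/2+\mathcal R$, where
\[
|\mathcal R(p)|+|\mathcal R(p(x^0))|\leq Cu(1+\sqrt u)R/\sqrt N=o(1),\qquad\mathcal R(p')-\mathcal R(p)=o(u\delta).
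\]
Since $u\delta\to0$, points 2 and 3 follow.

By \eqref{eq:Kirillov}, the functions $t\mapsto\omega_\lambda(e^{itX})$ and $t\mapsto\Omega_{tX}(p)$ have the same Taylor coefficients up to order $M$. The bounds above hold for complex $t$. They show that the second function is at most $e^{CL}$ on the circle of radius $\varrho=2/\min(1,\sqrt u)$, so its $n$-th coefficient is at most $e^{CL}\varrho^{-n}$. The first function is a characteristic function and $M$ is even. At $t=1$ it therefore differs from its Taylor polynomial of degree $M-1$ by at most the modulus of its $M$-th coefficient. The two functions thus differ at $t=1$ by at most $3e^{CL}\varrho^{-M}$, which proves point 1.
\end{proof}

An $\eps$-regular weight may have $R(\lambda)$ of order $\sqrt N$, and its character is then not Gaussian. The next lemma shows that such long rows make the character smaller.

\begin{lemma}\label{lem:rows}
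Let $\lambda$ be $\eps$-regular with $R(\lambda)>\eta\sqrt N$. There exist $m^\sharp\in[\eta^2/2,C]$ and an $\eps/2$-regular weight $\lambda^\flat$ of charge $0$ such that
\[
R(\lambda^\flat)\leq CN^{1/4},\qquad m(\lambda)=m(\lambda^\flat)+m^\sharp+O(N^{-1/4}),\qquad\log d_\lambda\leq\log d_{\lambda^\flat}+N^{7/4},
\]
and such that, whenever $u\leq\log N$,
\[
|\omega_\lambda(e^{iX})|\leq|\omega_{\lambda^\flat}(e^{iX})|\big(1-c\min(1,um^\sharp)\big)+CN^{-1/8}\min(1,u).
\]
\end{lemma}

\begin{proof}
After translating $\lambda$, we may assume that $0\leq q<N$. The set $J=\{i:|\lambda_i|>N^{5/4}\}$ has $r\leq C\sqrt N$ elements, and $\sum_J|\lambda_i|\leq CN^{7/4}$. Write $x=y+y'$ with $y=x1_J$, and put $m^\sharp=\var(y)$. Since $p_1(y)^2\leq\frac rNp_2(y)$, we have $m^\sharp\geq p_2(y)/2\geq\eta^2/2$.

To obtain $\lambda^\flat$, replace the entries in $J$ by $0$, reorder, and adjust the charge to $0$. Up to a permutation, $x(\lambda^\flat)-y'$ is $O(N^{-1/4})$ outside $J$ and $O(1)$ on $J$. Hence $p_2(x(\lambda^\flat)-y')\leq CN^{-1/2}$. In the numerator of Weyl's formula, the factors with both indices outside $J$ do not decrease. There are at most $rN$ other factors, and they lie between $1$ and $N^2$. As $r=o(N)$, the first assertions follow.

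For a Haar unitary $U$ we have $I_yI_{y'}=\E I_{y+Uy'U^*}$. Write $U=U_1U_2$, where $U_1$ depends only on the restriction of $U$ to $\C^J$, agrees with it, and is the identity on the orthogonal complement of $\C^J+U\C^J$. Then $U_2$ is a Haar unitary of the orthogonal complement of $\C^J$, independent of $U_1$. Put $B=U_2y'U_2^*$. The matrix $y+B$ is conjugate to $x$, and $\|\E B^2\|\leq C$, so that
\[
\E\|U_1BU_1^*-B\|_2^2\leq4\,\E\|(U_1-1)B\|_2^2\leq Cr.
\]
Two applications of \eqref{eq:Lip} give $|I_x-I_yI_{x(\lambda^\flat)}|\leq C\sqrt uN^{-1/4}$. Dividing by $I_{x^0}$, we get for $u\leq\log N$
\[
|\omega_\lambda(e^{iX})-I_y(X)\,\omega_{\lambda^\flat}(e^{iX})|\leq C\sqrt u\,e^{u/20}N^{-1/4}.
\]
This is at most $CN^{-1/8}\min(1,u)$ if $u\geq N^{-1/4}$. For smaller $u$, Taylor's formula with \eqref{eq:moments} and \eqref{eq:moments2} bounds the left side by $C(uN^{-1/4}+u^{3/2})\leq CN^{-1/8}u$. We conclude by point 3 of Lemma~\ref{lem:gap}.
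\end{proof}

\section{The dominant representations}\label{sec:dom}

We return to a sequence of symmetric Lévy processes. Let $\widehat G$ be the set of all weights if $G=U(N)$, and the set of weights with $0\leq q<N$ if $G=SU(N)$. Hunt's formula gives $\int Q_t(g)\pi_\lambda(g)dg=e^{-t\psi_\lambda}$, where
\begin{equation}\label{eq:psi}
\psi_\lambda=\frac b2N^2m(\lambda)+\frac{b'q^2}{2N^2}+\int(1-\Re\,\omega_\lambda)\,d\Pi.
\end{equation}
Thus $Z_N(t)=\sum_{\widehat G}d_\lambda^2e^{-t\psi_\lambda}$. This section studies the probability measure
\[
\PP(\lambda)=d_\lambda^2e^{-\psi_\lambda}/Z_N(1),\qquad\lambda\in\widehat G.
\]
The 't Hooft regime is assumed everywhere except in Lemma~\ref{lem:criterion}.

\subsection{A first localisation}

\begin{lemma}\label{lem:first}
There exist $\eps>0$ and sets $\Lambda_N^0\subset\widehat G$, of probability $1-O(N^{-\infty})$, whose elements are $\eps$-regular and satisfy $\psi_\lambda\leq CN^2$ and $\PP(\lambda)\geq e^{-N^{3/2}}$. Moreover $f_N(1)\leq C$, and $c\leq f_N'\leq C$ on each compact subset of $(0,\infty)$.
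\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gap},
\begin{equation}\label{eq:compare}
\psi_\lambda\leq CN^2f_N(m)\ \text{ if }q=0,\qquad\psi_\lambda\geq c(m_0)N^2f_N(m)+\frac{b'q^2}{2N^2}\ \text{ if }m\geq m_0.
\end{equation}
For an integer $j\geq1$, the weight $2j\rho$ has charge $0$, dimension $(2j+1)^{N(N-1)/2}$ and $m\leq j^2$. The upper bound on $Z_N(t_0)$ therefore gives
\begin{equation}\label{eq:growth}
f_N(j^2)\geq c\log j-C.
\end{equation}
It also gives $\PP(\psi_\lambda>KN^2)\leq e^{-(1-t_0)KN^2}Z_N(t_0)\leq e^{-N^2}$ for $K$ large. If $\psi_\lambda\leq KN^2$, then $m\leq C$ by \eqref{eq:compare} and \eqref{eq:growth}, and $|q|\leq e^N$. There are $e^{O(N\log N)}$ such weights. Hence the set $\Lambda^0_N$ of those which also satisfy $\PP(\lambda)\geq e^{-N^{3/2}}$ has the required probability.

On $\Lambda_N^0$, the lower bound on $Z_N(1)$ gives $\log d_\lambda\geq cN^2$. For any set $\mathcal J$ of pairs $i<j$, the Cauchy-Schwarz inequality gives
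\begin{equation}\label{eq:dim}
\sum_{\mathcal J}\log\frac{N(x_i-x_j)}{j-i}\leq\sum_{\mathcal J}\Big(\sqrt{x_i-x_j}+\log\frac N{j-i}\Big)\leq CN|\mathcal J|^{1/2}(1+m)^{1/4}.
\end{equation}
Suppose that $\lambda_k-\lambda_{N+1-k}<\eps N$ for $k=\lceil\eps N\rceil$. The pairs inside $[k,N+1-k]$ contribute at most $\sum_{i<j}\sqrt{\eps N/(j-i)}$ to $\log d_\lambda$, and \eqref{eq:dim} applies to the others. So $\log d_\lambda\leq C\sqrt\eps N^2$, with $C$ independent of $\eps$. For small $\eps$, the elements of $\Lambda_N^0$ are therefore $\eps$-regular.

Applying \eqref{eq:compare} to one of them gives $f_N(\eps^3/2)\leq C$. By concavity, $f_N$ and $f_N'$ are bounded on compact sets. Given $m$, \eqref{eq:growth} provides a $j$ independent of $N$ with $f_N(j^2)\geq f_N(m)+1$. Hence $f_N'(m)\geq j^{-2}$.
\end{proof}

The bound $f_N(1)\leq C$ means that
\begin{equation}\label{eq:mass}
b\leq C,\qquad\int\min(1,u)\,d\Pi\leq CN^2.
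\end{equation}
It also bounds $f_N''$ on compact sets, which proves the first assertion of Theorem~\ref{th:area}.

We now integrate Lemma~\ref{lem:gauss}. For $j\in\mathbb Z$, set
\begin{align*}
E_j(m)&=\frac{b'j^2}{2N^2}+\frac12\int_{u\leq L}|1-\zeta^j|^2e^{-um/2}\,d\Pi,\\
\Psi_j(p)&=\frac b2N^2\big(p_2-p_1^2-p_2(x^0)\big)+\frac{b'j^2}{2N^2}+\Pi(u>L)\\
&\qquad+\int_{u\leq L}\Big(1-\frac{\zeta^j\Omega_X(p)+\zeta^{-j}\Omega_{-X}(p)}2\Big)d\Pi.
\end{align*}
Let $\lambda,R,y,p,p',\delta$ be as in Lemma~\ref{lem:gauss}. Then $\Psi_j$ is holomorphic in $p'$. The jumps with $u>L$ are controlled by Proposition~\ref{prop:decay}. Using only \eqref{eq:mass}, we obtain
\begin{align}
\psi_\lambda&=\Psi_q(p(y))+O(N^{-\infty}),\label{eq:a}\\
\psi_\lambda&=N^2f_N(m)+E_q(m)+O(RN^{3/2}),\label{eq:b}\\
\Psi_j(p')-\Psi_j(p)&=N^2\big(f_N'(m)(p_2'-p_2)+o(\delta)\big)\quad\text{if }E_j(m)=o(N^2).\label{eq:c}
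\end{align}
For \eqref{eq:c} we have used that $\int_{u\leq L}u(1-\Re\zeta^j)e^{-um/2}d\Pi\leq CN\sqrt{E_j(m)}$, by the Cauchy-Schwarz inequality.

\subsection{Absence of long rows}

\begin{proposition}\label{prop:bounded}
There are subsets $\Lambda_N\subset\Lambda_N^0$, of probability $1-O(N^{-\infty})$, on which $R(\lambda)\leq C$ and $E_q(m)=o(N^2)$ uniformly.

If \eqref{eq:A} holds, they can be chosen so that $E_q(m)\leq CN$. In that case, for every fixed $\ell$,
\begin{equation}\label{eq:phase}
\Psi_{q+\ell}(p(x))-\Psi_q(p(x))=o(1),
\end{equation}
uniformly over the weights which differ from an element of $\Lambda_N$ by a bounded number of boxes.
\end{proposition}

\begin{proof}
Let $\lambda\in\Lambda^0_N$. Each of the four steps compares $\lambda$ with another weight.

\emph{Step 1: $R(\lambda)\leq\eta\sqrt N$.} Suppose not. Apply Lemma~\ref{lem:rows} and write $m^\flat=m(\lambda^\flat)$. In \eqref{eq:psi}, bound $\Re\,\omega_\lambda$ by $|\omega_\lambda|$. For $u\leq\log N$ use Lemma~\ref{lem:rows}, together with Lemma~\ref{lem:gauss} for $\lambda^\flat$. For $u>\log N$ use Proposition~\ref{prop:decay}. Since $\min(1,um^\sharp)\geq cm^\sharp ue^{-u/2}$, we find
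\[
N^{-2}\psi_\lambda\geq f_N(m^\flat)+cm^\sharp f_N'(m^\flat+1)-Ce^{-c\sqrt{\log N}}.
\]
By \eqref{eq:b}, $N^{-2}\psi_{\lambda^\flat}=f_N(m^\flat)+O(N^{-1/4})$. As $m^\sharp\geq\eta^2/2$, this gives $\PP(\lambda)\leq e^{-c\eta^2N^2}\PP(\lambda^\flat)$, which contradicts $\PP(\lambda)\geq e^{-N^{3/2}}$.

\emph{Step 2: $E_q(m)=o(N^2)$.} Adjust the charge of $\lambda$ to $0$ and call the result $\lambda'$. Then $d_{\lambda'}\geq d_\lambda$ and $\PP(\lambda')\leq1$, so $\psi_\lambda-\psi_{\lambda'}\leq N^{3/2}$. Since $m(\lambda')=m+O(1/N)$, \eqref{eq:b} gives $E_q(m)=O(\eta N^2)$.

\emph{Step 3: $R(\lambda)\leq C$.} We use the usual device for discrete Coulomb gases, which is to move the extreme particle. Suppose that $R=R(\lambda)$ exceeds a large constant. The $x_i$ are distinct points of a coset of $\frac1N\mathbb Z$. Move a point of modulus $R$ to a vacant site in $[-1,1]$, and adjust the charge of the resulting weight back to $q$. This gives an $\eps/2$-regular weight $\lambda'$ with $R(\lambda')\leq2\eta\sqrt N$.

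A translate $y'$ of $x(\lambda')$ is obtained from $x$ by this move and by shifting some points by $1/N$. Hence
\[
p_2(y')-p_2(x)\leq\frac{C-R^2}N,\qquad|p_k(y')-p_k(x)|\leq\frac{(5R)^k}N.
\]
Apply \eqref{eq:a} and \eqref{eq:c} with $\delta=R^2/N$. They give $\psi_\lambda-\psi_{\lambda'}\geq cNR^2$. On the other hand, Weyl's formula gives
\[
\frac{d_\lambda}{d_{\lambda'}}\leq\frac{(2RN)^{N-1}}{(\lfloor(N-1)/2\rfloor!)^2}\leq(CR)^N.
\]
So $\PP(\lambda)\leq e^{-N}\PP(\lambda')$. One recovers $\lambda$ from $\lambda'$ by specifying the number of shifted points, the moved point and its displacement. The map $\lambda\mapsto\lambda'$ is thus at most $N^4$ to one, and these weights $\lambda$ can be discarded.

\emph{Step 4: the case \eqref{eq:A}.} Now $\kappa=E_1(0)=o(1/N)$. The triangle inequality in $L^2$ gives
\[
\big|\sqrt{E_j(m)}-\sqrt{E_{j'}(m)}\big|\leq\sqrt{E_{j-j'}(m)}\leq|j-j'|\sqrt\kappa.
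\]
Since $R\leq C$, point 2 of Lemma~\ref{lem:gauss} and the Cauchy-Schwarz inequality give
\[
\Psi_j(p)-\Psi_{j'}(p)=E_j(m)-E_{j'}(m)+O\Big(\sqrt{NE_{j-j'}(m)}\Big).
\]
Let $\lambda'$ be the translate of $\lambda$ whose charge $q'$ lies in $[0,N)$. It has the same $x$ and the same dimension, and $E_{q'}(m)=o(N)$. Comparing $\Psi_q$ and $\Psi_{q'}$ with $\Psi_0$, we get $\psi_\lambda-\psi_{\lambda'}\geq E_q(m)/2-CN$. The map $\lambda\mapsto\lambda'$ is $O(e^N)$ to one on $\Lambda^0_N$. We may therefore discard the weights with $E_q(m)>CN$, for $C$ large.

The bound $E_q(m)=O(N)$ persists when boundedly many boxes are added or removed, because $q$ changes by $O(1)$ and $m$ by $O(N^{-2})$. The last two displays then bound the left side of \eqref{eq:phase} by $C\sqrt{N\kappa}$.
\end{proof}

\subsection{The limit shape}

Let $\mu_\lambda$ be the empirical measure of $x(\lambda)$. Suppose that $R(\lambda)$ stays bounded and that $\mu_\lambda\to\mu$. The points $x_i$ are $1/N$-separated, so $\mu$ has density at most $1$. For the same reason, the pairs at distance less than $\delta$ contribute $O(\delta\log\frac1\delta)$ to $N^{-2}\sum_{i\neq j}\log|x_i-x_j|$. Hence
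\begin{equation}\label{eq:entropy}
N^{-2}\log d_\lambda^2\to\Sigma(\mu),\qquad m(\lambda)\to m(\mu).
\end{equation}
Each $\mu_T$ arises in this way from weights $\nu^T$ of charge $0$. Indeed, define $\gamma_i$ by $\mu_T([\gamma_i,\infty))=(i-\frac12)/N$. Set $\nu^T_i=-\nu^T_{N+1-i}=\lfloor N\gamma_i-\rho_i\rfloor$ for $i\leq N/2$, with a middle entry $0$ if $N$ is odd. Since $\mu_T$ is not uniform on $[-\frac12,\frac12]$, these weights are $\eps'$-regular for some $\eps'>0$. If $f_N\to f$, then \eqref{eq:b} gives
\begin{equation}\label{eq:lower}
\liminf N^{-2}\log Z_N(1)\geq\Sigma_T-f(m_T)\qquad\text{for every }T>0.
\end{equation}

\begin{proposition}\label{prop:shape}
Suppose that, along a subsequence, $f_N\to f$, $\lambda=\lambda_N\in\Lambda_N$ and $2f_N'(m(\lambda))\to T$. Then $\mu_\lambda\to\mu_T$, $T=2f'(m_T)$ and
\[
N^{-2}\log Z_N(1)\to\Sigma_T-f(m_T)=\max_{T'>0}\big(\Sigma_{T'}-f(m_{T'})\big).
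\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:first}, $0<T<\infty$. Pass to any further subsequence along which $\mu_\lambda$ has a limit $\mu$. Then $T=2f'(m(\mu))$. We have $\log\PP(\lambda)=o(N^2)$ and $E_q(m)=o(N^2)$. So \eqref{eq:b} and \eqref{eq:entropy} give $N^{-2}\log Z_N(1)\to\Sigma(\mu)-f(m(\mu))$. By \eqref{eq:lower} and the concavity of $f$,
\[
\Sigma(\mu)-\Sigma_T\geq f(m(\mu))-f(m_T)\geq\frac T2\big(m(\mu)-m_T\big).
\]
Since $\mu_T$ is the unique maximiser of $\Sigma-\frac T2m$, we get $\mu=\mu_T$. The maximality of $T$ follows from \eqref{eq:lower}.
\end{proof}

The same estimates give a criterion which will be used in the examples.

\begin{lemma}\label{lem:criterion}
Let $(b,b',\Pi)$ be a sequence of characteristics invariant by conjugation and inversion, with $b'\geq e^{-N}$ if $G=U(N)$. Suppose that $f_N\to f$ pointwise, that $f_N(m)\geq c\sqrt m$ for $m\geq1$, and that $\Sigma_T>f(m_T)$ for some $T$. Then the processes have continuous densities and are in the 't Hooft regime.
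\end{lemma}

\begin{proof}
Let $j\geq1$. There are at most $(CN^2j)^N$ weights of a given charge with $m\leq j$. By \eqref{eq:dim}, they satisfy $\log d_\lambda\leq CN^2j^{1/4}$. Summing over $q$ and $j$ with the help of \eqref{eq:psi} and \eqref{eq:compare}, we get $\sum d_\lambda^2e^{-t\psi_\lambda}\leq e^{C(t)N^2}$ for every $t>0$. The lower bound follows from \eqref{eq:lower}, whose proof used only \eqref{eq:mass}.
\end{proof}

\section{Convergence of the Wilson loops}\label{sec:conv}

It remains to pass from the shape of $\lambda$ to arbitrary loops. We express the moments of the Wilson loops as traces on $V_\lambda\otimes(\C^N)^{\otimes r}$, and we show that these traces depend continuously on the exponent $\psi$, uniformly in $N$.

\subsection{A trace formula}

Fix finitely many loops of $\pi_1(\mathbb G)$, and let $W_N$ be the expectation of the product of their Wilson loops. Using $h_0\cdots h_n=1$, write their holonomies as non-empty words in $h_0,\dots,h_n$ without inverses. Let $r$ be the total length of these words. Let $J_i\subset\{1,\dots,r\}$ be the set of positions of the letter $h_i$, and put $\ell_i=|J_i|$. The product of the unnormalised traces is the trace on $(\C^N)^{\otimes r}$ of $\sigma$ times the tensor product of the letters, where $\sigma\in\mathfrak S_r$ has one cycle for each word.

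We call the family \emph{balanced} if all the $\ell_i$ are equal. This means that the product of the loops is trivial in the abelianisation of $\pi_1(\mathbb G)$.

For an operator $B$ on $V_\lambda\otimes(\C^N)^{\otimes r}$, set
\[
\langle B\rangle_\sigma=N^{-\#\sigma}d_\lambda^{-1}\Tr(\sigma B).
\]
Let $A_i=\int Q_{a_i}(h)\,\pi_\lambda(h)\otimes h^{\otimes J_i}\,dh$. This positive operator acts by $e^{-a_i\psi_\nu}$ on the $\nu$-isotypic part of $V_\lambda\otimes(\C^N)^{\otimes J_i}$. We claim that
\begin{equation}\label{eq:formula}
W_N=\frac1{Z_N(1)}\sum_{\lambda\in\widehat G}d_\lambda^2\,\langle A_0A_1\cdots A_n\rangle_\sigma.
\end{equation}
To bound the terms, let $c_{\lambda\nu}$ be the multiplicity of $V_\nu$ in $V_\lambda\otimes(\C^N)^{\otimes\ell}$, and put
\[
\PP_\ell(\lambda)=\sum_\nu\PP(\nu)\frac{c_{\lambda\nu}d_\lambda}{N^\ell d_\nu}=\frac{d_\lambda^2}{Z_N(1)}\tr_{V_\lambda\otimes(\C^N)^{\otimes\ell}}(e^{-\psi}).
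\]
Since $\sum_\lambda c_{\lambda\nu}d_\lambda=N^\ell d_\nu$, this is a probability measure. It is the law of a weight sampled from $\PP$ from which $\ell$ boxes have been removed at random. Hölder's inequality with exponents $1/a_i$ bounds the term of index $\lambda$ in \eqref{eq:formula} by
\begin{equation}\label{eq:Holder}
N^r\prod_i\PP_{\ell_i}(\lambda)^{a_i}\leq N^r\sum_i\PP_{\ell_i}(\lambda).
\end{equation}
Now weight the measure $\prod_iQ_{a_i}(h_i)dh_i$ on $G^{n+1}$ by the product of the normalised traces of the words, and push it forward by the product $h_0\cdots h_n$. The result has a continuous central density, whose value at $1$ is $Z_N(1)W_N$. Its Fourier series converges absolutely by \eqref{eq:Holder}, and evaluating it at $1$ gives \eqref{eq:formula}.

\subsection{A continuity estimate}

Let $e_{ab}$ be the matrix units, and let $e_{ab}^{(s)}$ act on the $s$-th factor $\C^N$. For $s\in J_i$, define
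\[
y_s=\frac1N\Big(\sum_{a,b}d\pi_\lambda(e_{ab})\otimes e_{ba}^{(s)}+\frac{N-1}2-\frac qN\Big),\qquad\xi_s=y_s+\frac1N\sum_{t\in J_i,\ t<s}(t\,s).
\]
We use the following standard facts. The operator $y_s$ acts by $x_j$ on the summand $V_{\lambda+e_j}$ of $V_\lambda\otimes\C^N$, so $\|y_s\|\leq R(\lambda)$. Conjugation by a permutation permutes the $y_s$, and
\begin{equation}\label{eq:comm}
y_sy_t-y_ty_s=\frac1N(y_t-y_s)(s\,t).
\end{equation}
For each $i$, the operators $(\xi_s)_{s\in J_i}$ are self-adjoint and commute. They are diagonalised by adding boxes to $\lambda$ one at a time. Adding a box moves one point of the configuration $x$ by $1/N$, and the eigenvalue of $\xi_s$ is the position of that point before the move. The final configuration is a translate of $x(\nu)$, where $\nu$ is the final weight, and its moments are
\begin{equation}\label{eq:pxi}
p_k(x)+\frac1N\sum_{s\in J_i}\Big((\xi_s+\tfrac1N)^k-\xi_s^k\Big).
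\end{equation}

\begin{lemma}\label{lem:cont}
Let $\lambda=\lambda_N$ satisfy $R(\lambda)\leq R$ and $\mu_\lambda\to\mu$. For each $i$, let $F_i^N$ be a holomorphic function of the variables $(\xi_s)_{s\in J_i}$, converging uniformly to $F_i$ on the polydisc of radius $4rR$. Then $\langle F_0^N\cdots F_n^N\rangle_\sigma$ has a limit, which depends only on $\sigma$, the $J_i$, the $F_i$ and $\mu$.
\end{lemma}

\begin{proof}
The partial trace of $y_s^k$ over $\C^N$ commutes with $\pi_\lambda$. It is therefore the scalar $N\beta_k$, where
\[
\beta_k=\sum_j\frac{d_{\lambda+e_j}}{Nd_\lambda}x_j^k,\qquad|\beta_k|\leq R^k.
\]
By Weyl's formula, $1+\sum_{k\geq0}\beta_kz^{-k-1}=\prod_j\big(1+\frac1{N(z-x_j)}\big)$. For $|z|>R$, this converges to $\exp\int\frac{d\mu(x)}{z-x}$. Hence each $\beta_k$ has a limit which depends only on $\mu$.

Let $w$ be a word of length $D$ in the $y_s$. Suppose first that its letters are grouped cycle by cycle and ordered along the cycles of $\sigma$. The trace over $(\C^N)^{\otimes r}$ then multiplies the matrices along each cycle, so $\langle w\rangle_\sigma$ is a product of numbers $\beta_k$, one for each cycle.

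Any word can be put in this order by at most $D^2$ exchanges of adjacent letters. By \eqref{eq:comm}, this changes $\sigma w$ by at most $2D^2$ terms $\pm N^{-1}\sigma'w'$, where $w'$ has length $D-1$ and $\#\sigma'\leq\#\sigma+1$. By induction on $D$, $\langle w\rangle_\sigma$ is a fixed polynomial in $1/N$ and the $\beta_k$, so it converges.

To bound it, stop the same procedure after $r$ rounds. Each ordered term contributes at most $R^D$. Each remaining term carries a factor $N^{-r}$, so the operator norm bounds its contribution by $R^D$ as well. Therefore
\[
|\langle w\rangle_\sigma|\leq(r+1)(1+2D^2)^rR^D.
\]
A monomial of degree $D$ in the $\xi_s$ is a sum of at most $r^D$ words in the $y_s$ and the $N^{-1}(t\,s)$. Move the transpositions to the left. Each one adds at most one cycle and carries a factor $1/N$. So the value of $\langle\cdot\rangle_\sigma$ on the monomial converges and is at most $C(2rR)^D$. By Cauchy's estimates, the Taylor coefficients of degree $D$ of $F_0^N\cdots F_n^N$ converge and are at most $C(3rR)^{-D}$. The lemma follows by dominated convergence.
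\end{proof}

\subsection{Proof of Theorem~\ref{th:main} and Theorem~\ref{th:area}}

Put $T_N(\lambda)=2f_N'(m(\lambda))$. On $\Lambda_N$, it stays in a compact subset of $(0,\infty)$. From any subsequence we can extract one along which $f_N\to f$ and the law of $T_N$ under $\PP$ converges to the law of a variable $T$. Each point in the support of $T$ is a limit of values of $T_N$ on $\Lambda_N$. Proposition~\ref{prop:shape} thus gives all the assertions of Theorem~\ref{th:area} for this variable. We now prove that
\begin{equation}\label{eq:goal}
W_N=\E\prod_j\tr H_{l_j}\longrightarrow\E\prod_j\Phi_T(l_j)
\end{equation}
for every balanced family $(l_j)$, and for every family if \eqref{eq:A} holds.

Suppose first that the family is balanced, with $\ell_i=\ell$ for all $i$. By \eqref{eq:Holder}, we may restrict \eqref{eq:formula} to the weights obtained by removing $\ell$ boxes from an element of $\Lambda_N$. For these weights, $R(\lambda)\leq C$ and $E_{q+\ell}(m)=o(N^2)$. Take any sequence of them with $T_N(\lambda)\to t$. By Proposition~\ref{prop:shape}, $\mu_\lambda\to\mu_t$.

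Let $p=p(x(\lambda))$ and let $p'(\xi)$ be the vector \eqref{eq:pxi}. Apply \eqref{eq:a} to the weights $\nu$ which occur in $V_\lambda\otimes(\C^N)^{\otimes J_i}$. In operator norm, we get
\begin{equation}\label{eq:Ai}
A_i=e^{-a_i\Psi_{q+\ell_i}(p)}\big(F_i^N+O(N^{-\infty})\big),\qquad F_i^N(\xi)=e^{-a_i(\Psi_{q+\ell_i}(p'(\xi))-\Psi_{q+\ell_i}(p))}.
\end{equation}
We have $N^2(p_2'(\xi)-p_2)=\sum_{s\in J_i}(2\xi_s+1/N)$. So \eqref{eq:c}, with $\delta=N^{-2}$, shows that uniformly on each complex polydisc
\[
F_i^N(\xi)\longrightarrow\exp\Big(-a_it\sum_{s\in J_i}\xi_s\Big).
\]
Since $\sum a_i=1$, Lemma~\ref{lem:cont} shows that $e^{\Psi_{q+\ell}(p)}\langle A_0\cdots A_n\rangle_\sigma$ converges to a number $\Xi(t)$. The same argument, with a single factor and the identity permutation, shows that $e^{\Psi_{q+\ell}(p)}\tr_{V_\lambda\otimes(\C^N)^{\otimes\ell}}(e^{-\psi})$ converges to a number $\Xi_\ell(t)>0$. These numbers depend on $t$, on the words and on the areas, \emph{but not on the Lévy processes}.

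Thus the term of index $\lambda$ in \eqref{eq:formula}, divided by $\PP_\ell(\lambda)$, tends to $\Xi(t)/\Xi_\ell(t)$. This holds along every such sequence or subsequence, so these ratios are uniformly bounded. Under $\PP_\ell$, the variable $T_N$ still converges in law to $T$. By Skorokhod's representation and dominated convergence,
\begin{equation}\label{eq:lim1}
W_N\longrightarrow\E\big[\Xi(T)/\Xi_\ell(T)\big].
\end{equation}

Suppose next that \eqref{eq:A} holds and that the family is arbitrary. Restrict \eqref{eq:formula} to the weights obtained by removing at most $r$ boxes from an element of $\Lambda_N$. For these, $E_{q+\ell_i}(m)=O(N)$, so \eqref{eq:Ai} and the limit of $F_i^N$ are still valid. By \eqref{eq:phase} and \eqref{eq:a}, each $\Psi_{q+\ell_i}(p)$ equals $\psi_\lambda+o(1)$. Dividing each term by $\PP(\lambda)$, we obtain in the same way
\begin{equation}\label{eq:lim2}
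W_N\longrightarrow\E[\Xi(T)].
\end{equation}

To identify these limits, fix $t>0$ and consider the Brownian motion on $U(N)$ with $b=b'=t$. It satisfies \eqref{eq:A}. It is in the 't Hooft regime by Lemma~\ref{lem:criterion} and \eqref{eq:positive}, and for it $T=t$. Comparing \eqref{eq:lim1} and \eqref{eq:lim2} with Theorem~\ref{th:DN}, we find that $\Xi(t)$, and also $\Xi(t)/\Xi_\ell(t)$ in the balanced case, are equal to $\prod_j\Phi_t(l_j)$. This proves \eqref{eq:goal}.

Finally, let $(w_l)$ be a limit in law of the Wilson loops along our subsequence. These variables are bounded and $\overline{w_l}=w_{l^{-1}}$. Under \eqref{eq:A}, they have the same moments as $(\Phi_T(l))$ by \eqref{eq:goal}, hence the same law. In general, let $\chi$ be an independent Haar element of the torus $\operatorname{Hom}(\pi_1(\mathbb G),U(1))$. The families $(\chi(l)w_l)$ and $(\chi(l)\Phi_T(l))$ have the same balanced moments, and their other moments vanish. They thus have the same law. On a suitable probability space, $\chi w=\chi'\Phi_T$ for two random homomorphisms $\chi$ and $\chi'$, and we take $\vartheta=\chi'/\chi$. \qed

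\subsection{Proof of Corollary~\ref{cor} and Theorem~\ref{th:lattice}}

\begin{proof}[Proof of Corollary~\ref{cor}]
In both cases $u=(N-1)\theta^2$, for $|\theta|\leq\pi$.

In the first case $\zeta=e^{i\theta/N}$. Since $\int\theta^2dv<\infty$, dominated convergence gives \eqref{eq:A} and
\[
f_N(m)=\frac{bm}2+\frac1N\int\big(1-e^{-(N-1)\theta^2m/2}\big)dv\longrightarrow\frac{bm}2.
\]
Lemma~\ref{lem:criterion} applies by \eqref{eq:positive}, and Theorem~\ref{th:area} gives $T=b$.

In the second case $\zeta=1$, so \eqref{eq:A} holds. A change of variables gives $f_N(m)\to\gamma\sqrt{2\pi m}$, and $f_N(m)\geq c\sqrt m$ for $m\geq1$. Lemma~\ref{lem:criterion} applies for $\gamma<\gamma_0=\sup_T\Sigma_T/\sqrt{2\pi m_T}$. The function $\gamma\mapsto\max_T(\Sigma_T-\gamma\sqrt{2\pi m_T})$ is convex, so it is differentiable outside a countable set. Where it is differentiable, all the maximisers have the same value of $m_T$. Then $T=2f'(m_T)$ is deterministic.
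\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lattice}]
Integrating over the edges outside $\mathbb G$ gives the law of Section~\ref{sec:def} with $Q_a=Q^{*ak}$. Its Fourier coefficients are $e^{-a\phi(\psi_\lambda)}$, where $\psi$ is defined by \eqref{eq:psi} and $\phi(z)=-k\log(1-z/k)$. We have $\phi(0)=0$ and $\phi'\geq1$ on $[0,k)$. Moreover $\phi'=1+o(1)$ on complex discs of radius $O(N^2)$. We check that $\psi$ can be replaced by $\phi(\psi)$ in the definitions of $Z_N$, $\PP$ and $A_i$.

In Lemma~\ref{lem:first}, the upper bound in \eqref{eq:compare} is used only to obtain \eqref{eq:growth}, which is needed only for fixed $j$ and large $N$. For $\lambda=2j\rho$, either $\psi_\lambda\leq k/2$ and then $\phi(\psi_\lambda)\leq2\psi_\lambda$, or $f_N(j^2)\geq ck/N^2$. In both cases \eqref{eq:growth} holds for large $N$. The rest of that proof uses only $\phi(\psi)\geq\psi$.

Proposition~\ref{prop:bounded} excludes a weight $\lambda$ when a difference $\psi_\lambda-\psi_{\lambda'}$ is large and positive, and $\phi$ only increases such differences. In \eqref{eq:lower} and Proposition~\ref{prop:shape}, the weights considered satisfy $\phi(\psi)=\psi+o(N^2)$. In \eqref{eq:Ai} and \eqref{eq:phase}, we replace $\Psi$ by $\phi\circ\Psi$. This multiplies the increments by $1+o(1)$. As the areas converge, the limits of the functions $F_i^N$ are unchanged, and the rest of the proof applies as written.
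\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M. Anshelevich and A. N. Sengupta. Quantum free Yang-Mills on the plane. \emph{J. Geom. Phys.}, 62:330--343, 2012.

\bibitem{ArS} T. Arakawa and T. Suzuki. Duality between $\mathfrak{sl}_n(\C)$ and the degenerate affine Hecke algebra. \emph{J. Algebra}, 209:288--304, 1998.

\bibitem{AGL} N. Avni, I. Glazer and M. Larsen. Fourier and small ball estimates for word maps on unitary groups. arXiv:2402.11108.

\bibitem{Biane} P. Biane. Representations of unitary groups and free convolution. \emph{Publ. Res. Inst. Math. Sci.}, 31:63--79, 1995.

\bibitem{BG} A. Bufetov and V. Gorin. Representations of classical Lie groups and quantized free convolution. \emph{Geom. Funct. Anal.}, 25:763--814, 2015.

\bibitem{CDG} G. Cébron, A. Dahlqvist and F. Gabriel. The generalized master fields. arXiv:1601.00214.

\bibitem{CS} B. Collins and P. \'Sniady. Integration with respect to the Haar measure on unitary, orthogonal and symplectic group. \emph{Comm. Math. Phys.}, 264:773--795, 2006.

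\bibitem{Dahlqvist} A. Dahlqvist. Large $N$ limit of Wilson loops on orientable closed surfaces in the light of Koike-Schur-Weyl duality and spin networks. arXiv:2603.11374.

\bibitem{DL} A. Dahlqvist and T. Lemoine. Large $N$ limit of Yang-Mills partition function and Wilson loops on compact surfaces. arXiv:2201.05882.

\bibitem{DN} A. Dahlqvist and J. Norris. Yang-Mills measure and the master field on the sphere. \emph{Comm. Math. Phys.}, 377:1163--1226, 2020. Numbering as in arXiv:1703.10578.

\bibitem{DK} M. R. Douglas and V. A. Kazakov. Large $N$ phase transition in continuum QCD$_2$. \emph{Phys. Lett. B}, 319:219--230, 1993.

\bibitem{GP} V. Gorin and G. Panova. Asymptotics of symmetric polynomials with applications to statistical mechanics and representation theory. arXiv:1301.0634.

\bibitem{GGN} I. P. Goulden, M. Guay-Paquet and J. Novak. Monotone Hurwitz numbers and the HCIZ integral. \emph{Ann. Math. Blaise Pascal}, 21:71--89, 2014. Numbering as in arXiv:1107.1015.

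\bibitem{Hall} B. C. Hall. The large-$N$ limit for two-dimensional Yang-Mills theory. arXiv:1705.07808.

\bibitem{tHooft} G. 't Hooft. A planar diagram theory for strong interactions. \emph{Nuclear Phys. B}, 72:461--473, 1974.

\bibitem{LN} T. Lemoine and E. Nohra. Universality of two-dimensional Markovian holonomy fields. arXiv:2608.15923.

\bibitem{Levy2010} T. Lévy. \emph{Two-dimensional Markovian holonomy fields}. Astérisque 329, 2010.

\bibitem{Levy2011} T. Lévy. The master field on the plane. arXiv:1112.2452.

\bibitem{Levy2026} T. Lévy. A combinatorial formula for Wilson loop expectations on compact surfaces. arXiv:2603.08509.

\bibitem{LM} T. Lévy and M. Maïda. On the Douglas-Kazakov phase transition. \emph{ESAIM Proc. Surveys}, 51:89--121, 2015.

\bibitem{SK} K. Saaidi and M. Khorrami. Nonlocal two-dimensional Yang-Mills- and generalized Yang-Mills-theories. arXiv:hep-th/0101005.

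\bibitem{Singer} I. M. Singer. On the master field in two dimensions. In \emph{Functional Analysis on the Eve of the 21st Century}, pages 263--281, 1995.

\end{thebibliography}
\end{document}
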